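\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\m}{\operatorname{m}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}

\begin{document}

\title{Transcendence of P\'olya's random walk constants, and
algebraic independence of Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The return probability of the simple random walk on $\Z^d$ is shown to
be transcendental for every $d\ge3$, and so is every nonzero logarithmic
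Mahler measure of a polynomial with algebraic coefficients. We also prove
that the spanning tree constants of $\Z^2,\Z^3,\dots$ are algebraically
independent, and that the same holds for the numbers
$\m(1+x_1+\dots+x_n)$ with $n\ge2$. The proofs rely on the recently
announced period orbit theorem of OpenAI.
\end{abstract}

\section{Introduction}\label{intro}

Our aim is to determine the arithmetic nature of some classical constants
attached to the lattice $\Z^d$. For a nonzero Laurent polynomial $P$ in
$n$ variables, write
\[
\m(P)=\frac{1}{(2\pi)^n}\int_{[0,2\pi]^n}
\log\left|P(\e^{\ii\theta_1},\dots,\e^{\ii\theta_n})\right|\dd\theta
\]
for its logarithmic Mahler measure. All of our constants come from the
family
\begin{equation}\label{family}
m_d(u):=\m(u-f_d),\qquad
f_d:=x_1+\frac1{x_1}+\dots+x_d+\frac1{x_d}.
\end{equation}

P\'olya \cite{Po} proved that the simple random walk on $\Z^d$ returns to
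its starting point with a probability $p(d)$ which is less than one when
$d\ge3$. One has $p(d)=1-1/G_d$, where $G_d$ is the Watson integral
\[
G_d=2d\lim_{u\downarrow2d}m_d'(u)=\frac1{(2\pi)^d}\int_{[0,2\pi]^d}
\frac{\dd\theta}{1-(\cos\theta_1+\dots+\cos\theta_d)/d}.
\]
Watson \cite{Wa} expressed $G_3$ as an algebraic multiple of $(K/\pi)^2$,
where $K$ is a complete elliptic integral with algebraic modulus. Thus
$p(3)$ is transcendental by a theorem of Schneider. Various integral and
hypergeometric formulas are known in higher dimensions (see \cite{Fi},
\cite{GNP}, \cite{Ga}, and \cite{Zh}), but to our knowledge the
irrationality of $p(d)$ has not been established for any $d\ge4$. In
Section \ref{polya section} we will prove that \emph{$p(d)$ is
transcendental for all $d\ge3$}. It remains transcendental after
adjoining $\pi$, all logarithms of algebraic numbers, and all multiple
zeta values to $\Qb$.

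Two other specializations of Eq.\ \eqref{family} are
\begin{equation}\label{two sequences}
h_d:=m_d(2d),\qquad \m(1+x_1+\dots+x_{d-1})=m_d(0).
\end{equation}
The number $h_d$ is the spanning tree constant of $\Z^d$: a cube with $N$
vertices has $\e^{(h_d+o(1))N}$ spanning trees \cite{BP}. In Section
\ref{independence section} we will show that \emph{$h_2,h_3,\dots$ are
algebraically independent}, and that \emph{$m_3(0),m_4(0),\dots$ are
algebraically independent}. Both statements hold over a field which
contains every $p(d)$ and the periods of all smooth projective varieties
over $\Qb$. Before that, in Section \ref{period section}, we will prove
that \emph{$\m(P)$ is zero or transcendental whenever $P$ has algebraic
coefficients}. For one variable this is the Hermite--Lindemann theorem.

We use exactly one transcendence result, the period orbit theorem of
\cite{OA}, which is stated below as Theorem \ref{orbit}. That work is a
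recent preprint. We quote the theorem in the form in which it is applied
in \cite[\S8]{Is}, and we have not verified its proof. Theorems
\ref{mahler theorem}, \ref{polya theorem} and \ref{independence theorem}
and their corollaries depend on it, while the lemmas and propositions do
not. The theorem turns questions about numbers into questions about mixed
Hodge structures, and our contribution is to answer the latter. The
closest earlier applications are to Gamma, zeta and Dirichlet $L$-values
(see \cite{Xi}) and to Ising integrals \cite{Is}. We take from \cite{Is}
the strategy of moving a few selected periods along an orbit while the
others stay fixed.

\section{Periods and the transcendence of Mahler measures}
\label{period section}

We begin with some notation. Fix $\Qb\subset\C$. By a \emph{cohomology
group} we mean a finite direct sum $H$ of groups $H^n(Y,B;\Q)$, where $Y$
is a variety over $\Qb$ and $B$ is a closed subvariety. We view algebraic
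de Rham cohomology as a $\Qb$-structure on $H_\C$, and call its elements
\emph{de Rham classes}. The \emph{periods} of $H$ are the numbers
$\langle\sigma,\omega\rangle$, where $\sigma$ is a rational homology
class and $\omega$ is a de Rham class.

The group $H$ carries a mixed Hodge structure (see \cite{De} and
\cite{PS}). Deligne's bigrading $H_\C=\bigoplus I^{p,q}$ satisfies
\[
F^k=\bigoplus_{p\ge k}I^{p,q},\qquad W_k=\bigoplus_{p+q\le k}I^{p,q},
\]
and the pairs $(p,q)$ with $I^{p,q}\ne0$ are the \emph{types} of $H$. The
Mumford--Tate group $\MT(H)\subset\mathrm{GL}(H)$ is the Tannaka group of
the category of mixed Hodge structures generated by $H$ \cite{An}. It is
defined over $\Q$ and preserves every rational Hodge substructure. Since
the bigrading is compatible with morphisms, duals and tensor products,
$\MT(H)(\C)$ contains the operators
\begin{equation}\label{torus}
s(z,w):=\text{multiplication by }z^pw^q\text{ on }I^{p,q},
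\qquad z,w\in\C^\times.
\end{equation}

\begin{theorem}[OpenAI {\cite[Theorem 7.3]{OA}}]\label{orbit}
Let $\langle\sigma_j,\omega_j\rangle$, $1\le j\le r$, be periods of a
cohomology group $H$. If a polynomial with algebraic coefficients
vanishes at the point $(\langle\sigma_j,\omega_j\rangle)_j$, then it
vanishes at $(\langle\sigma_j,g\omega_j\rangle)_j$ for every
$g\in\MT(H)(\C)$.
\end{theorem}

This statement is also a consequence of Grothendieck's period conjecture.
We will say that $g$ \emph{moves} $\langle\sigma,\omega\rangle$ to
$\langle\sigma,g\omega\rangle$. We always include $H^1(\Gm)$ among the
summands of $H$. Its period $2\pi\ii$ is moved to $zw\cdot2\pi\ii$ by
$s(z,w)$. After clearing denominators, Theorem \ref{orbit} also applies
to relations involving negative powers of $2\pi\ii$.

We will repeatedly use the following standard fact.

\begin{lemma}\label{top forms}
Let $Y$ be a smooth projective variety of dimension $N$ over $\Qb$, and
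let $A+B$ be a reduced divisor with simple normal crossings. Let $\eta$
be a rational $N$-form over $\Qb$ which is regular outside $A$ and has at
most simple poles along $A$. Then integration of $\eta$ defines a de Rham
class in
\[
F^NH^N(Y\setminus A,B\setminus A)=\bigoplus_{q\ge0}I^{N,q}.
\]
\end{lemma}
\begin{proof}
The relative cohomology is the hypercohomology of the complex
$\Omega_Y^\bullet(\log(A+B))(-B)$, and the Hodge filtration is induced by
the filtration by degree. The last term of this complex is
$\Omega^N_Y(A)$. Finally, all types satisfy $0\le p,q\le N$.
\end{proof}

The link between Mahler measures and mixed Hodge structures is due to
Deninger \cite{Dn}. We need a version with no restriction on the zeros of
$P$. It follows from a desingularization argument of Belkale and Brosnan
\cite{BB}.

\begin{proposition}\label{mahler period}
If $P\in\Qb[x_1^{\pm1},\dots,x_n^{\pm1}]$ is nonzero, then
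$(2\pi\ii)^n\m(P)$ is a period $\langle\sigma,\eta\rangle$ with
$\eta\in\bigoplus_qI^{n+1,q}$.
\end{proposition}
\begin{proof}
Work over $k=\Qb\cap\R$. Let $C$ be the conic $a^2+b^2=1$, and put
$x_j=a_j+\ii b_j$ on $C^n$. Then $|P|^2$ is the restriction to $C^n(\R)$
of a regular function $Q$ defined over $k$. On $C^n\times\mathbb{A}^1$
consider
\[
\eta=\frac{\dd x_1}{x_1}\wedge\dots\wedge\frac{\dd x_n}{x_n}
\wedge\frac{\dd t}{t},\qquad
S_+=\{1<t<Q\},\qquad S_-=\{Q<t<1\}.
\]
The form $\ii^{-n}\eta$ is defined over $k$. Since $\log|P|$ is
integrable, the integrals in
\begin{equation}\label{mahler integral}
2(2\pi\ii)^n\m(P)=\int_{S_+}\eta-\int_{S_-}\eta
\end{equation}
converge absolutely. Let $U$ be the open set where $t(t-1)(t-Q)\ne0$.
Each of $S_\pm$ is a union of connected components of $U(\R)$. Choose a
smooth projective compactification $Y$ of $U$ over $k$ whose boundary has
simple normal crossings. As $\eta$ is a product of logarithmic
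derivatives of units on $U$, it has at most simple poles. Write the
boundary as $A+B$, where $A$ is the polar divisor.

Suppose that a point of $A(\R)$ lies in the closure of $S_\pm$. In real
local coordinates adapted to the boundary, $\eta$ is a unit times
$y_1^{-1}y_2^{\nu_2}\cdots y_{n+1}^{\nu_{n+1}}\dd y$, and $S_\pm$
contains the germ of an open orthant. This contradicts absolute
convergence. Hence the closures of $S_\pm$ are compact semialgebraic
subsets of $Y\setminus A$ with boundary in $B$. They define relative
cycles, and the result follows from Eq.\ \eqref{mahler integral} and
Lemma \ref{top forms}.
\end{proof}

\begin{theorem}\label{mahler theorem}
Let $P_1,\dots,P_r$ be nonzero Laurent polynomials over $\Qb$, in any
numbers of variables. If a polynomial over $\Qb$ vanishes at
$(\pi,\m(P_1),\dots,\m(P_r))$, then so does each of its homogeneous
components. In particular, every $\Qb$-linear combination of the
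$\m(P_j)$ is zero or transcendental.
\end{theorem}
\begin{proof}
Take the direct sum of the groups supplied by Proposition \ref{mahler
period}. The element $s(z,1)$ multiplies $(2\pi\ii)^n\m(P)$ by $z^{n+1}$
and $2\pi\ii$ by $z$. It therefore multiplies each of
$\pi,\m(P_1),\dots,\m(P_r)$ by $z$. Apply Theorem \ref{orbit} and compare
powers of $z$.
\end{proof}

Lind, Schmidt and Ward \cite{LSW} showed that if the $\Z^n$-action dual
to a finitely generated $\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$-module has
finite entropy, then that entropy is the Mahler measure of an integer
polynomial. This gives the following consequence.

\begin{corollary}
The entropy of such an action is zero, infinite, or transcendental.
\end{corollary}

\section{P\'olya's random walk constants}\label{polya section}

It is no harder to treat a general class of walks. Let $d\ge3$, and put
\[
T=\Gm^d,\qquad
\Omega=\frac{\dd x_1}{x_1}\wedge\dots\wedge\frac{\dd x_d}{x_d},\qquad
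\mathbf{1}=(1,\dots,1).
\]
Let $\mu$ be a symmetric probability measure on $\Z^d$ with algebraic
values, whose support is finite and generates $\Z^d$. Put
$P_\mu=1-\sum_v\mu(v)x^v$. The walk with step distribution $\mu$ returns
to the origin with probability $1-1/G(\mu)$, where
\begin{equation}\label{green}
G(\mu)=\frac{1}{(2\pi\ii)^d}\int_{|x_1|=\dots=|x_d|=1}
\frac{\Omega}{P_\mu}>0.
\end{equation}
We will call $\mu$ \emph{admissible} if two conditions hold:
\begin{enumerate}[(a)]
\item the hypersurface $P_\mu=0$ in $T$ is smooth away from $\mathbf1$;
\item for each proper face of the Newton polytope, the terms of $P_\mu$
on that face define a smooth or empty hypersurface in $T$.
\end{enumerate}

The simple random walk is admissible. Indeed, the critical points of
$f_d$ are the points of $\{\pm1\}^d$, and only $\mathbf1$ has critical
value $2d$. The face polynomials are multiples of
$\sum_{i\in J}x_i^{\epsilon_i}$ with $\epsilon_i=\pm1$, and these have no
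critical points in $T$.

\begin{proposition}\label{green period}
If $\mu$ is admissible, then $(2\pi\ii)^dG(\mu)$ is a period
$\langle\sigma,\omega\rangle$ of a cohomology group whose weights lie in
$\{d-1,d,d+1\}$, and $\omega\in I^{d,1}$.
\end{proposition}
\begin{proof}
Choose a smooth projective toric compactification $Y_0$ of $T$ whose fan
refines the normal fan of the Newton polytope. By condition (b), the
closure $X_0$ of $\{P_\mu=0\}$ is smooth along the toric boundary
\cite{Kh}. The origin is an interior point of the polytope, so $P_\mu$
has a pole along every boundary divisor. Since $\Omega$ has only simple
poles there, the polar divisor of $\omega=\Omega/P_\mu$ is exactly $X_0$.

On the compact torus we have
\[
P_\mu(\e^{\ii\theta})=\sum_v\mu(v)(1-\cos v\cdot\theta)
=q(\theta)+O(|\theta|^4),
\]
where $q$ is a positive definite quadratic form. Thus $\mathbf1$ is an
ordinary double point of $X_0$. It is the only zero of $P_\mu$ on the
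compact torus, because the support of $\mu$ generates $\Z^d$.

Let $Y$ be the blow-up of $Y_0$ at $\mathbf1$, with exceptional divisor
$E$. The strict transform $X$ of $X_0$ is smooth and meets $E$
transversally in the quadric $q=0$. The order of $\omega$ along $E$ is
$(d-1)-2\ge0$. By Lemma \ref{top forms}, $\omega$ defines a class in
$F^dH$, where
\[
H=H^d(Y\setminus X,E\setminus X).
\]
Introduce polar coordinates at $\mathbf1$ on the compact torus. This
produces a compact oriented manifold with boundary $S^{d-1}$, which maps
smoothly to $Y$. The boundary maps to $E$, and the image avoids $X$ since
$q$ is definite. We obtain a relative cycle $\sigma$ with
$\langle\sigma,\omega\rangle=(2\pi\ii)^dG(\mu)$.

Now consider the exact sequence
\[
H^{d-1}(E\setminus X)\longrightarrow H\longrightarrow H^d(Y\setminus X).
\]
By the Gysin sequences, the first group has weights in $\{d-1,d\}$ and
the last has weights in $\{d,d+1\}$. Hence $F^dH=I^{d,0}\oplus I^{d,1}$.
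The first group has $F^d=0$. The weight $d$ part of the last group is a
quotient of $H^d(Y)$, and $h^{d,0}(Y)=0$ because $Y$ is rational.
Therefore $I^{d,0}=0$.
\end{proof}

Let $\mathcal T$ be the field generated over $\Qb$ by the periods of all
cohomology groups whose types have the form $(p,p)$. It contains $\pi$,
the logarithms of algebraic numbers, and the multiple zeta values.

\begin{theorem}\label{polya theorem}
The return probability of every admissible walk is transcendental over
$\mathcal T$. In particular, $p(d)$ is transcendental for all $d\ge3$.
Furthermore, the numbers $1,G_3,G_4,G_5,\dots$ are linearly independent
over $\mathcal T$.
\end{theorem}
\begin{proof}
Consider a polynomial relation over $\mathcal T$ among finitely many
numbers $G(\mu)$. After clearing denominators, its coefficients are
polynomials in the periods of a single cohomology group with types
$(p,p)$. Add this group to the groups of Proposition \ref{green period}.
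The element $s(z,z^{-1})$ acts trivially on $I^{p,p}$, so it fixes the
coefficients and fixes $2\pi\ii$. It multiplies $I^{d,1}$ by $z^{d-1}$.
By Theorem \ref{orbit}, the relation survives the substitution
\[
G(\mu)\longmapsto z^{d-1}G(\mu)
\]
for every $z\in\C^\times$, where $d$ is the dimension of the walk. Since
$G(\mu)\ne0$, both assertions follow by comparing powers of $z$.
\end{proof}

\section{Spanning tree constants and linear Mahler measures}
\label{independence section}

Only the first few terms of the sequences in Eq.\ \eqref{two sequences}
have classical evaluations. One has $h_2=4L(\chi_{-4},2)/\pi$, and $h_3$
can be expressed through an $L$-value of a newform of weight $3$
\cite{BFFLM}. Early numerical work left open whether $h_4=2$, until
Felker and Lyons \cite{FL} computed $h_4=1.9997\ldots$. Smyth \cite{Sm}
(see also \cite{Bo}) found that
\[
\m(1+x_1+x_2)=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2),\qquad
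\m(1+x_1+x_2+x_3)=\frac{7\zeta(3)}{2\pi^2}.
\]
The transcendence of $h_2$ and of Smyth's two values is therefore covered
by the results on Dirichlet $L$-values quoted in \cite{Xi}. Our argument
will not use any evaluation.

The second identity in Eq.\ \eqref{two sequences} is elementary. Replace
every $x_j$ by $tx_j$ with $|t|=1$. Then $f_d$ becomes $tS+t^{-1}\bar S$
with $S=x_1+\dots+x_d$, and the average of $\log|tS+t^{-1}\bar S|$ over
$t$ is $\log|S|$.

From now on let $d\ge2$ and $f=f_d$, keep the notation $T$ and $\Omega$,
and put
\[
Z_u=f^{-1}(u)\subset T,\qquad H_u=H^d(T,Z_u).
\]
For algebraic $u$ the form $\Omega$ defines a de Rham class in $F^dH_u$.
To see this, apply Lemma \ref{top forms} to a compactification of an
embedded resolution of $Z_u$. The resolution does not change the relative
cohomology. The next lemma uses a variant of Deninger's chain \cite{Dn}.

\begin{lemma}\label{chain}
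For real $u$ there is a class $\gamma\in H_d(T,Z_u;\Q)$ with
\[
\langle\gamma,\Omega\rangle=2(2\pi\ii)^{d-1}m_d(u).
\]
Moreover $m_d(u)>0$ unless $d=2$ and $u=0$.
\end{lemma}
\begin{proof}
Put $c(\theta)=u-2\cos\theta_1-\dots-2\cos\theta_{d-1}$. On the set
$D=\{|c|\ge2\}$, let $y(\theta)$ be the real root of $y+y^{-1}=c$ with
$|y|\ge1$. Outside $D$ both roots have modulus one. Jensen's formula in
$x_d$ gives
\[
m_d(u)=\frac1{(2\pi)^{d-1}}\int_D\log|y(\theta)|\,\dd\theta.
\]
This is positive as soon as $|c|>2$ somewhere, which proves the last
claim. Let $\gamma$ be the chain on which $x_j=\e^{\ii\theta_j}$ for
$j<d$, with $\theta\in D$, while $x_d$ runs along the real segment from
$1/y$ to $y$. Its boundary consists of points with $x_d=y^{\pm1}$, so it
lies in $Z_u$. The integral of $\dd x_d/x_d$ along the segment is
$2\log|y|$.
\end{proof}

The group $\mathcal S$ generated by permutations and inversions of the
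variables preserves $f$. It acts on $\Omega$ by the character $\chi$
which is $-1$ on each transposition and each inversion. Let $M_u$ be the
$\chi$-isotypic part of $H_u$. This is a rational Hodge substructure
whose complexification contains $\Omega$. The representation
$H^{d-1}(T)$ is irreducible of dimension $d$, and $H^d(Z_u)=0$ because
$Z_u$ is affine. We thus have an exact sequence
\begin{equation}\label{extension}
0\longrightarrow V_u\longrightarrow M_u\longrightarrow
H^d(T)=\Q(-d)\longrightarrow0,\qquad V_u=H^{d-1}(Z_u)^\chi.
\end{equation}
The main point is that the symmetry removes all weights between $d-1$ and
$2d$. The ranks which appear below agree with the familiar order $d$ of
the differential equation for the hypercubic Green function \cite{Gu}.
The critical values of $f$ are $2d-4j$ for $0\le j\le d$.

\begin{proposition}\label{hodge}
The structure $V_u$ has the following form.
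\begin{enumerate}[(i)]
\item If $u$ is not critical, then $V_u$ is pure of weight $d-1$ and has
dimension $d$. Each type $(p,d-1-p)$ with $0\le p\le d-1$ occurs once.
\item If $u$ is critical and $d$ is odd, then $V_u$ is pure of weight
$d-1$, has dimension $d-1$, and has no type $(p,p)$.
\item If $u$ is critical and $d$ is even, then $V_u$ has dimension $d-1$
and weights in $\{d-2,d-1\}$, and $\dim W_{d-2}V_u\le1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Compactify $T$ as in the proof of Proposition \ref{green period}. The
face polynomials of $u-f$ do not involve $u$, so the closure of every
$Z_u$ is smooth along the boundary and transversal to its strata. Thus
$f$ has no vanishing cycles at infinity, and ordinary Lefschetz theory
applies (see \cite{DS}). In particular $H^k(T,Z_u)=0$ for $k\ne d$ and
all $u$. As a representation of $\mathcal S$,
\begin{equation}\label{thimbles}
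H_u\cong\bigoplus_{c\ne u}\Phi_c,
\end{equation}
where $\Phi_c$ is the vanishing cohomology at the critical value $c$. All
critical points are nondegenerate, so $\Phi_c$ has one line for each
critical point on $Z_c$.

Next we compute the monodromy around a large circle. For $\tau\ne0$, the
twisted de Rham group
\[
\mathcal G_d=\Omega^d(T)\big/(\dd-\tau\,\dd f\wedge)\,\Omega^{d-1}(T)
\]
is identified with $H_u\otimes\C$ when $\tau u$ is large and positive.
Its monodromy around $\tau=0$ corresponds to the monodromy around
$u=\infty$ \cite{DS}. By the K\"unneth formula,
$\mathcal G_d=\mathcal G_1^{\otimes d}$. The space $\mathcal G_1$ has the
basis $\dd x/x$, $(x+x^{-1})\dd x/x$, on which inversion acts by $-1$.
Permuting the variables introduces the sign of the permutation, and
consequently
\[
\mathcal G_d^\chi=\operatorname{Sym}^d\mathcal G_1.
\]
The connection on $\mathcal G_1$ is the Bessel equation with solutions
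$I_0(2\tau)$ and $K_0(2\tau)$, whose monodromy is a nontrivial unipotent
matrix. Hence for noncritical $u$ we have $\dim M_u=d+1$, and the
monodromy of $M_u$ at infinity is a single unipotent Jordan block.

Let $u$ be noncritical. By the Picard--Lefschetz formula, the monodromy
around a critical value changes a class in $H_u$ by an element coming
from $H_c^{d-1}(Z_u)$. That group has weights at most $d-1$. It follows
that every monodromy operator is trivial on $M_u/W_{d-1}M_u$. A quotient
of a single Jordan block with trivial action has dimension at most one.
Comparing with Eq.\ \eqref{extension}, we see that $W_{d-1}M_u=V_u$.
Since $Z_u$ is smooth, $V_u$ is pure of weight $d-1$.

The $V_u$ thus form a polarizable variation of Hodge structure of rank
$d$, whose monodromy at infinity is again a single Jordan block. Its
limit has one-dimensional graded pieces in the weights $0,2,\dots,2d-2$.
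These have types $(p,p)$, and the dimensions of the steps of the Hodge
filtration are preserved in the limit \cite{Sc}. This proves (i).

Now let $c$ be critical. The group $\mathcal S$ permutes the critical
points on $Z_c$ transitively, so $\dim\Phi_c^\chi\le1$. There are $d+1$
critical values, and Eq.\ \eqref{thimbles} for a noncritical $u$ forces
$\dim\Phi_c^\chi=1$ for all of them. The specialization sequence
\[
0\longrightarrow M_c\longrightarrow M_{\lim}\longrightarrow
\Phi_c^\chi\longrightarrow0
\]
is an exact sequence of mixed Hodge structures \cite{Sa}. It exhibits
$V_c$ as a substructure of codimension one in the limit $V_{\lim}$ of
$V_u$ at $c$, and the local monodromy fixes $V_c$ pointwise.

Let $N$ be the logarithm of the unipotent part of that monodromy on
$V_{\lim}$. Then $V_c\subset\ker N$, so $N$ has rank at most one. By the
definition of the monodromy weight filtration, $\ker N$ has weights in
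$\{d-2,d-1\}$, and its part of weight $d-2$ is the image of $N$. This
proves (iii). If $d$ is odd then $N=0$, because a Hodge structure of odd
weight cannot have dimension one. In that case $V_{\lim}$ is pure with
the Hodge numbers given in (i). The one-dimensional quotient
$V_{\lim}/V_c$ must account for the type
$\left(\frac{d-1}2,\frac{d-1}2\right)$, which proves (ii).
\end{proof}

At $u=0$ there is one more symmetry, namely $\iota(x)=-x$. It commutes
with $\mathcal S$ and fixes $\Omega$. Let $M_0^+$ and $V_0^+$ be the
$\iota$-invariant parts of $M_0$ and $V_0$. These structures are closely
related to the motives of Kloosterman moments, whose Hodge numbers were
computed by Fres\'an, Sabbah and Yu \cite{FSY}. The little that we need
has a short direct proof.

\begin{lemma}\label{parity}
A type $(p,p)$ can occur in $V_0^+$ only if $d\equiv3\pmod4$ and
$p=(d-1)/2$, or if $d\equiv0\pmod4$ and $p=d/2-1$.
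\end{lemma}
\begin{proof}
For $w\in\mathcal S$ the automorphism $\iota w$ has finite order and
changes the sign of $f$. All of its fixed points therefore lie in $Z_0$,
so its Lefschetz number on the pair $(T,Z_0)$ is zero. Since the
cohomology of the pair is concentrated in degree $d$, its trace on $H_0$
is zero. Averaging against $\chi$ shows that $\iota$ has trace zero on
$M_0$. The value $0$ is critical exactly when $d$ is even, so Proposition
\ref{hodge} gives
\[
\dim V_0^+=\tfrac12\dim M_0-1=\left\lfloor\frac{d-1}2\right\rfloor.
\]
By the same proposition, types $(p,p)$ contribute at most one dimension,
with $p=(d-1)/2$ for odd $d$ and $p=d/2-1$ for even $d$. The other types
occur in conjugate pairs. Thus a type $(p,p)$ occurs only when
$\dim V_0^+$ is odd.
\end{proof}

Let $\mathcal K$ be the field generated over $\Qb$ by the periods of all
cohomology groups in which any two weights differ by at most $2$. It
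contains $\pi$, the logarithms of algebraic numbers, the integrals of
algebraic differentials between algebraic points on curves, and the
periods of all smooth projective varieties over $\Qb$. By Proposition
\ref{green period} it also contains every $p(d)$.

\begin{theorem}\label{independence theorem}
Each of the following families is algebraically independent over
$\mathcal K$:
\begin{enumerate}[(a)]
\item the spanning tree constants $h_d$, for $d\ge2$;
\item the Mahler measures $\m(1+x_1+\dots+x_{d-1})$, for $d\ge3$;
\item the numbers $m_d(u_d)$, for $d\ge2$, where $u_d$ is any real
algebraic number which is not a critical value of $f_d$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $u_d=2d$ in case (a) and $u_d=0$ in case (b). Write $M^{(d)}$ and
$V^{(d)}$ for $M_{u_d}$ and $V_{u_d}$, except in case (b), where we take
$M_0^+$ and $V_0^+$. Suppose that a polynomial $R$ over $\mathcal K$
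vanishes at finitely many of the numbers $m_d(u_d)$. We may assume that
its coefficients are polynomials over $\Qb$ in the periods of groups
$E_1,\dots,E_r$, in each of which the weights differ by at most $2$. We
include $H^1(\Gm)$ among them. Let $H$ be the direct sum of the $E_j$ and
the relevant groups $H^d(\Gm^d,Z_{u_d})$.

Let $\mathfrak g$ be the complex Lie algebra of $\MT(H)$. Conjugation by
the operators \eqref{torus} gives a decomposition
$\mathfrak g=\bigoplus\mathfrak g^{a,b}$ with
$\mathfrak g^{a,b}I^{p,q}\subset I^{p+a,q+b}$. Only pairs with $a+b\le0$
occur, since the weight filtration is preserved. Therefore
\[
\mathfrak n=\bigoplus_{a+b\le-3}\mathfrak g^{a,b}
\]
is an ideal. It annihilates every $E_j$, and by Proposition \ref{hodge}
it annihilates every $V^{(d)}$.

Put $e_d=\Omega/(2\pi\ii)^d$. This class spans
$F^dM^{(d)}=I^{d,d}(M^{(d)})$, and it maps to a rational generator of
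$H^d(\Gm^d)$. With $\gamma_d$ as in Lemma \ref{chain}, we have
\begin{equation}\label{normalized period}
m_d(u_d)=\pi\ii\,\langle\gamma_d,e_d\rangle.
\end{equation}
If $X\in\mathfrak n$ then $Xe_d\in V^{(d)}_\C$, and so
$\exp(X)e_d=e_d+Xe_d$. Thus $\exp(X)$ fixes the coefficients of $R$ and
moves $m_d(u_d)$ to $m_d(u_d)+\lambda_d(X)$, where
\[
\lambda_d(X)=\pi\ii\,\langle\gamma_d,Xe_d\rangle.
\]
If the linear forms $\lambda_d$ on $\mathfrak n$ are linearly
independent, then Theorem \ref{orbit} shows that $R$ vanishes
identically. We will prove their independence in two steps.

First we show that $\lambda_d\ne0$. Let $L=\C e_d\oplus\mathfrak ne_d$.
The structure $M^{(d)}$ has no weights strictly between $d-1$ and $2d$,
and $2d-2>d-1$. Hence $\mathfrak g^{a,b}e_d=0$ when $a+b$ is $-1$ or
$-2$, while $\mathfrak g^{a,b}e_d\subset\C e_d$ when $a+b=0$. So
$\mathfrak ge_d\subset L$. For $A\in\mathfrak g$ and $X\in\mathfrak n$ we
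also have
\[
AXe_d=[A,X]e_d+X(Ae_d)\in\mathfrak ne_d,
\]
because $X$ annihilates $\mathfrak ne_d\subset V^{(d)}_\C$. Thus $L$ is
stable under $\mathfrak g$.

Let $\Lambda\in\mathfrak g$ act on $I^{p,q}$ as multiplication by $p+q$.
Its complex conjugate $\bar\Lambda$ also belongs to $\mathfrak g$, since
$\MT(H)$ is defined over $\Q$. The operator $\bar\Lambda$ is semisimple,
it has the eigenvalue $2d$ on $\bar e_d$, and its eigenvalues on
$V^{(d)}_\C$ are at most $d-1$. Since $e_d-\bar e_d\in V^{(d)}_\C$, the
vector $\bar e_d$ is an eigencomponent of $e_d$. It follows that
$\bar e_d\in L$, so $\bar e_d-e_d=Xe_d$ for some $X\in\mathfrak n$. The
class $\gamma_d$ is rational and $m_d(u_d)$ is real. Therefore Eq.\
\eqref{normalized period} and Lemma \ref{chain} give
\[
\lambda_d(X)=\pi\ii\left(\overline{\langle\gamma_d,e_d\rangle}
-\langle\gamma_d,e_d\rangle\right)=-2m_d(u_d)\ne0.
\]

Second, $\lambda_d$ vanishes on $\mathfrak g^{a,b}\subset\mathfrak n$
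unless $(a,b)$ belongs to
\[
\Sigma_d=\left\{(p-d,q-d):(p,q)\text{ is a type of }V^{(d)}\right\}.
\]
It remains to check that these sets are pairwise disjoint. By Proposition
\ref{hodge}, a pair in $\Sigma_d$ with $a\ne b$ satisfies $a+b=-d-1$, so
it determines $d$. In case (c) the same equation holds when $a=b$. In
case (a), a pair with $a=b$ occurs only for even $d$, and then
$a=-d/2-1$. In case (b), Lemma \ref{parity} leaves two possibilities for
such a pair. Either $d\equiv3\pmod4$ and $a=-(d+1)/2$ is even, or
$d\equiv0\pmod4$ and $a=-d/2-1$ is odd. In every case the pair determines
$d$.
\end{proof}

Since $\mathcal K$ contains the logarithms of algebraic numbers, we also
obtain a multiplicative statement.

\begin{corollary}
The growth rate $\e^{h_d}$ of the number of spanning trees of $\Z^d$ is
transcendental for every $d\ge2$. The number $\exp\m(1+x_1+\dots+x_n)$ is
transcendental for every $n\ge2$.
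\end{corollary}

\section{Conclusion}

Two natural questions are left open. We have not proved that the
constants $p(d)$ are algebraically independent of one another. The proof
of Theorem \ref{polya theorem} only shows that every relation among the
$G_d$ splits into homogeneous relations when $G_d$ is given degree $d-1$.
To go further one needs the Mumford--Tate groups of the structures
$V_{2d}$. It would also be interesting to decide whether families (a) and
(b) in Theorem \ref{independence theorem} are jointly independent. This
requires a comparison of two extensions with the same weights.

\end{document}
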